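\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\title[A short proof of the reduction theorem for star transpositions]{A short proof of the reduction theorem\\ for star transposition Gray codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A star transposition exchanges the first entry of a string with a later entry that differs from it.
Consider a string in which every symbol fills less than half of the positions.
Gregor, Merino and M\"utze showed that, apart from two exceptional families, its rearrangements can be listed by star transpositions between any two prescribed ends, provided that a similar statement holds when one symbol fills exactly half of the positions.
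We give a short and self-contained proof of this reduction theorem.
A symmetry argument and a single path rotation replace the case analysis of the original proof.
Two base cases remain, on 30 and 60 vertices, and we settle them by certificates that can be checked by hand.
\end{abstract}

\keywords{Gray code, multiset permutation, star transposition, Hamilton-connected graph}

\maketitle

\section{Introduction}

A \emph{Gray code} lists a class of combinatorial objects so that consecutive objects differ by a small change; see the survey~\cite{Mut23}.
Here the objects are strings, and the change is a \emph{star transposition}, which swaps the first entry with a later entry carrying a different symbol.
Such listings of permutations go back to Kompel'makher and Liskovets~\cite{KL75} and to Slater~\cite{Sla78}, and Tchuente~\cite{Tch82} showed that for four or more symbols one may prescribe any two ends of opposite parity.
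For bitstrings with equally many 0s and~1s, the existence of a cyclic listing is the middle levels theorem~\cite{Mut16,GMN18,Mut24}.

\subsection{Multiset permutations}

Let $\ba=(a_1,\ldots,a_k)$ be an integer partition of~$n$, so $a_1\geq\cdots\geq a_k\geq 1$.
The vertices of the graph~$G(\ba)$ are the strings $x=x_1\cdots x_n$ in which each symbol $c\in[k]:=\{1,\ldots,k\}$ occurs $a_c$ times, and its edges are the star transpositions.
We call $x_1$ the \emph{head} of~$x$.
We abbreviate $k$ parts equal to~$\alpha$ by~$\alpha^k$, and we write $\bb\prec\ba$ if $b_c\leq a_c$ for all~$c$, where missing parts count as~0.

Shen and Williams~\cite{SW21} conjectured that all graphs~$G(\alpha^k)$ are Hamiltonian.
Gregor, Merino and M\"utze~\cite{GMM23} studied general partitions by means of the parameter
\[
\Delta(\ba):=n-2a_1.
\]
The vertices with head~1 are pairwise non-adjacent and form an $a_1/n$ fraction of all vertices, so there is no Hamilton cycle if $\Delta(\ba)<0$.
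The main theorem of~\cite{GMM23} reduces the case $\Delta(\ba)>0$ to the case $\Delta(\ba)=0$.

\subsection{Our results}

We give a simpler proof of this reduction.
The graph $G(\ba)$ is \emph{Hamilton-connected} if any two distinct vertices are the ends of a Hamilton path, and it is \emph{1-laceable} if this holds for any two vertices of which exactly one has head~1.
We call~$\ba$ \emph{exceptional} if $\ba=1^k$ with $k\geq 3$, or $\ba=(\alpha,\alpha,1)$ with $\alpha\geq 3$.

\begin{theorem}
\label{thm:main}
Let $\ba$ be a non-exceptional integer partition with $\Delta(\ba)>0$.
Suppose that $G(\bb)$ is 1-laceable for all $\bb\prec\ba$ with $\Delta(\bb)=0$ and $b_1\geq 3$.
Then $G(\ba)$ is Hamilton-connected.
\end{theorem}

This is \cite[Theorem~7]{GMM23}, with the same exceptions and in the sharper form noted there, where only partitions $\bb\prec\ba$ enter the hypothesis.
The theorem is stated there conditionally on \cite[Conjecture~6]{GMM23}, which asserts 1-laceability for all $\bb\neq(2,2)$ with $\Delta(\bb)=0$.
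We assume nothing for $b_1\leq 2$.
This matters, because $(2,1,1)$ has to be excluded from the conjecture as well; see Remark~\ref{rem:211}.
For $a_1=2$ our hypothesis is empty, so in particular we obtain a computer-free proof that $G(2^k)$ is Hamilton-connected for all $k\geq 3$.
We do not revisit the separate results of~\cite{GMM23} on the case $\Delta(\ba)=0$.

\subsection{Proof ideas}

Like~\cite{GMM23}, we follow Tchuente's scheme: split the graph into blocks according to the symbol at one position, and traverse the blocks one after the other.
The proof in~\cite{GMM23} implements this with eight lemmas for different families of partitions, a matching lemma with six cases, an auxiliary Hamiltonicity notion, and computer checks of three graphs.
Two changes remove most of this work.

First, we do not prescribe where a block is left, but only the symbols at two or three positions of that vertex.
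By symmetry, one Hamilton path of the block then serves for all entry vertices of the right kind.
Two Hamilton-connected blocks suffice to make the pieces fit, and the exceptional graphs no longer affect the rest of the induction.

Second, if $\Delta(\ba)=1$, then all blocks but one have $\Delta=0$.
We take from~\cite{GMM23} the idea of splitting the remaining block by a second position.
There the blocks with $\Delta=0$ are traversed in pairs, which leads to cases depending on the parity of~$k$ and on the two ends.
A single rotation in the sense of P\'osa~\cite{Pos76} lets us traverse them one at a time, in an order given by one formula.

\subsection{Outline of this paper}

Section~\ref{sec:prelim} contains the symmetry argument, Section~\ref{sec:proof} the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:open} two open questions.
No result from the literature is used in the proofs.

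\section{Preliminaries}
\label{sec:prelim}

\subsection{Fixing symbols}

Let $F\subseteq\{2,\ldots,n\}$ be a set of one or two positions.
The \emph{type} of a vertex of~$G(\ba)$ is the list of its entries at position~1 and at the positions in~$F$.
The group~$\Gamma$ of all permutations of the other positions acts on~$G(\ba)$ by automorphisms, and its orbits are the sets of vertices of equal type.

A \emph{block} consists of all vertices with prescribed symbols at one or more positions of~$F$.
Blocks are invariant under~$\Gamma$.
Deleting the fixed positions and renaming the symbols by frequency identifies a block with a graph~$G(\bb)$, where $\bb\prec\ba$.
The block is \emph{exceptional} if $\bb$ is.
It is \emph{good} if it is Hamilton-connected and each type occurring in it has at least three vertices.

\subsection{Gluing blocks}

A \emph{chain from~$x$ to~$y$} is a partition of the vertex set into blocks $X_1,\ldots,X_r$, together with vertices $u^t,v^t\in X_t$ such that $u^1=x$, $v^r=y$, and $v^t$ is adjacent to~$u^{t+1}$ for all $t<r$.
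The block~$X_t$ is \emph{passable} if it has a Hamilton path from some vertex of the type of~$u^t$ to some vertex of the type of~$v^t$.
Clearly, good blocks are passable.

\begin{lemma}
\label{lem:glue}
If all blocks of a chain from~$x$ to~$y$ are passable, then $G(\ba)$ has a Hamilton path from~$x$ to a vertex of the type of~$y$.
If in addition two of the blocks are good, then $G(\ba)$ has a Hamilton path from~$x$ to~$y$.
\end{lemma}

\begin{proof}
Applying~$\Gamma$, we can start the Hamilton path of~$X_t$ at any vertex of the type of~$u^t$.
Likewise, for $t<r$ every vertex of the type of~$v^t$ has a neighbor of the type of~$u^{t+1}$.
Hence we can walk through consecutive blocks, visiting each of their vertices once, from any starting vertex of the right type.
The same holds in the reverse direction.
This proves the first claim.

Now let $X_s$ and~$X_t$ be good, where $s<t$.
Walk from~$x$ until first reaching a vertex $u\in X_s$, and walk backwards from~$y$ until first reaching a vertex $v\in X_t$.
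Also take a path~$Q$ that starts at a vertex $p\in X_s$, walks through $X_{s+1},\ldots,X_{t-1}$, and stops at its first vertex $q\in X_t$.
At most a third of all $\gamma\in\Gamma$ satisfy $\gamma(p)=u$, and at most a third satisfy $\gamma(q)=v$, so some~$\gamma$ satisfies neither.
Join the two walks to~$\gamma(Q)$ by Hamilton paths of~$X_s$ from~$u$ to~$\gamma(p)$ and of~$X_t$ from~$\gamma(q)$ to~$v$.
\end{proof}

For a position $i\geq 2$, let $B_c$ be the block of all vertices with symbol~$c$ at position~$i$.
For $c\neq d$, swapping positions~1 and~$i$ leads from head~$d$ in~$B_c$ to head~$c$ in~$B_d$.
So for $F=\{i\}$, every ordering $c_1,\ldots,c_k$ of the symbols with $c_1=x_i$ and $c_k=y_i$ gives a chain $B_{c_1},\ldots,B_{c_k}$ from~$x$ to~$y$, which we call a \emph{standard chain}.
Put $c_0:=x_1$ and $c_{k+1}:=y_1$.
Then $B_{c_t}$ is passable if and only if it has a Hamilton path whose ends have the heads~$c_{t-1}$ and~$c_{t+1}$.

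\subsection{Alternating paths}

The following observation is also used in~\cite{GMM23}.

\begin{lemma}
\label{lem:alt}
If $\Delta(\bb)=0$, then a Hamilton path of~$G(\bb)$ with exactly one end of head~1 alternates between vertices with head~1 and vertices with other heads.
\end{lemma}

\begin{proof}
Start at the end with head~1.
Half of all vertices have head~1, and each of them is followed by a vertex with another head.
These successors exhaust the other half.
\end{proof}

\begin{remark}
\label{rem:211}
In $G(2,1,1)$, the edges having an end with head~1 form a 2-regular spanning subgraph.
A path as in Lemma~\ref{lem:alt} lies in this subgraph, so its ends are adjacent.
As $1123$ and $3211$ are not adjacent, $G(2,1,1)$ is not 1-laceable, contrary to Conjecture~6 and Table~1 in the arXiv version of~\cite{GMM23}.
The induction in~\cite{GMM23} does not use this case, and neither does ours.
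\end{remark}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\subsection{Auxiliary lemmas}

We need three lemmas, whose proofs are given in Section~\ref{sec:aux}.
The first two provide Hamilton paths in blocks with $\Delta=0$ and in exceptional blocks, and the third says where exceptional blocks occur.

\begin{lemma}
\label{lem:rot}
Let $\bb$ have at least three parts and $\Delta(\bb)=0$, and let $G(\bb)$ be 1-laceable.
For every vertex~$y$, position $j\geq 2$ and symbol $d\neq 1$, there is a Hamilton path from~$y$ to a vertex~$z$ with $z_1=1$ and $z_j=d$.
\end{lemma}

\begin{lemma}
\label{lem:exc}
Let $c$ and~$d$ be symbols.
The graph $G(\bb)$ has a Hamilton path whose ends have the heads~$c$ and~$d$ in each of the following cases:
\begin{enumerate}[label=(\roman*),leftmargin=8mm,noitemsep]
\item $\bb=1^k$ with $k\geq 2$, provided that $c\neq d$ or $k\geq 5$;
\item $\bb=(\alpha,\alpha,1)$ with $\alpha\geq 3$, provided that $(c,d)\neq(3,3)$ and that $G(\alpha,\alpha)$ and $G(\alpha,\alpha-1,1)$ are 1-laceable.
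\end{enumerate}
\end{lemma}

\begin{lemma}
\label{lem:blocks}
Let $\ba$ be non-exceptional with $\Delta(\ba)\geq 2$.
Then every block~$B_c$ has $\Delta>0$ and strings of length at least~5.
The only exceptional blocks are $B_1\simeq G(1^k)$ for $\ba=(2,1^{k-1})$, and, with $\alpha\geq 3$, the copies of~$G(\alpha,\alpha,1)$ given by $B_3$ for $\ba=(\alpha,\alpha,2)$ and by $B_3,B_4$ for $\ba=(\alpha,\alpha,1,1)$.
In particular, at least two blocks are non-exceptional.
\end{lemma}

\subsection{Base cases}

The next lemma was obtained by computer in~\cite{GMM23}.
We give a certificate.

\begin{lemma}
\label{lem:base}
The graphs $G(2,2,1)$ and $G(2,1,1,1)$ are Hamilton-connected.
\end{lemma}

\begin{table}[tp]
\caption{Certificate for $G(2,2,1)$. Indices are taken modulo~30.}
\label{tab:221}
\small
\begin{tabular}{r|cccccccccc}
$w_t$ & +0 & +1 & +2 & +3 & +4 & +5 & +6 & +7 & +8 & +9 \\ \hline
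0  & 31122 & 13122 & 23112 & 32112 & 12312 & 22311 & 12321 & 21321 & 11322 & 21312 \\
10 & 31212 & 13212 & 23211 & 32211 & 12231 & 22131 & 12132 & 21132 & 11232 & 21231 \\
20 & 31221 & 13221 & 23121 & 32121 & 12123 & 22113 & 12213 & 21213 & 11223 & 21123
\end{tabular}

\medskip
\begin{tabular}{l|l|l}
$x$ & $y$ & Hamilton path \\ \hline
11223 & 11232 & 4--25, 33--26 \\
 & 12123 & 1--10, 18--30, 17--11 \\
 & 12132 & 31--27, 10--2, 11--26 \\
 & 12231 (13122) & 1--17, 30--18 \\
 & 13221 & 28--24, 29--30, 8--4, 9--15, 23--22, 1--3, 16--21 \\
 & 21123 & 31--2 \\
 & 21231 & 31--18, 10--2, 11--17 \\
 & 22113 & 28--29, 24--23, 6--7, 20--13, 5--2, 11--12, 21--22, 1--0, 8--10, 27--25 \\
 & 22131 & 4--16, 3--0, 17--29 \\
 & 23112 & 1--4, 9--30, 8--5 \\
 & 23121 (21132) & 1--8, 30--9 \\
 & 31122 & 1--2, 11--17, 30--18, 10--3 \\
 & 31221 & 1--30 \\
 & 32112 & 18--22, 1--17, 30--23 \\
 & 32121 & 31--11, 2--10 \\ \hline
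31122 & 31212 & 23--30, 8--4, 9--22, 1--3 \\
 & 32211 & 23--31, 22--11, 2--10
\end{tabular}
\end{table}

\begin{table}[tp]
\caption{Certificate for $G(2,1,1,1)$. Indices are taken modulo~60.}
\label{tab:2111}
\small
\begin{tabular}{r|cccccccccc}
$w_t$ & +0 & +1 & +2 & +3 & +4 & +5 & +6 & +7 & +8 & +9 \\ \hline
0  & 11234 & 31214 & 13214 & 43211 & 34211 & 14231 & 24131 & 14132 & 34112 & 24113 \\
10 & 14213 & 41213 & 11243 & 21143 & 41123 & 14123 & 34121 & 14321 & 41321 & 31421 \\
20 & 11423 & 21413 & 12413 & 32411 & 23411 & 13421 & 43121 & 13124 & 23114 & 43112 \\
30 & 13412 & 31412 & 11432 & 41132 & 31142 & 13142 & 23141 & 13241 & 31241 & 21341 \\
40 & 11342 & 41312 & 14312 & 24311 & 42311 & 12341 & 32141 & 12143 & 42113 & 32114 \\
50 & 12314 & 21314 & 11324 & 31124 & 21134 & 12134 & 42131 & 12431 & 21431 & 41231
\end{tabular}

\medskip
\begin{tabular}{l|l|l}
$x$ & $y$ & Hamilton path \\ \hline
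11234 & 11243 & 0--4, 10--14, 53--59, 5--9, 15--52 \\
 & 11342 & 60--51, 1--39, 45--50, 44--40 \\
 & 12134 & 0--5, 59--56, 6--55 \\
 & 12143 & 62--46, 36--3, 37--45 \\
 & 12314 & 60--51, 1--50 \\
 & 12341 & 60--51, 1--44, 50--45 \\
 & 21134 & 0--59 \\
 & 21143 & 2--3, 37--12, 38--43, 4--11, 61--44 \\
 & 21314 & 60--59, 5--10, 4--1, 11--58 \\
 & 21341 & 0--38, 59--39 \\
 & 23114 & 0--5, 59--6 \\
 & 23141 & 0--38, 59--45, 39--44 \\
 & 23411 & 0--23, 44--39, 45--59, 38--24 \\ \hline
21134 & 21143 & 64--60, 54--49, 55--59, 5--22, 48--23 \\
 & 21314 & 29--62, 28--3 \\
 & 21341 & 9--28, 62--37, 3--8, 29--36 \\
 & 23411 & 14--10, 4--9, 15--63 \\
 & 31124 & 4--63 \\
 & 31142 & 64--60, 54--59, 5--16, 26--17, 43--27, 53--44 \\
 & 31214 & 64--59, 5--8, 42--58, 32--41, 31--9 \\
 & 31241 (31412) & 9--4, 10--63 \\
 & 31421 & 14--9, 15--28, 2--8, 29--61 \\
 & 32411 & 9--4, 10--37, 63--38
\end{tabular}
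\end{table}

\begin{proof}
We may permute the positions $2,\ldots,5$, rename symbols of equal frequency, and exchange the two ends~$x$ and~$y$.
This leaves only the pairs in Tables~\ref{tab:221} and~\ref{tab:2111}, as follows.

In $G(2,2,1)$, if both heads are~3, then we may take $x=31122$ and $y\in\{31212,32211\}$.
Otherwise we may take $x=11223$ and $y_3\leq y_4$.

In $G(2,1,1,1)$, if some head is~1, then we may take $x=11234$.
For $y_1=1$, the permutation $y_2\cdots y_5$ of~$[4]$ matters only through its cycle lengths and the length of the cycle containing~1, which leaves six cases.
For $y_1\neq 1$ we may take $y_1=2$.
If neither head is~1, then we may take $x=21134$, $y_1\in\{2,3\}$ and $y_2\leq y_3$.
Whenever $y_1=2$, exchanging the symbols~3 and~4 together with the last two positions ensures that 3 precedes~4 in~$y$ or that $y=21143$.

Each table begins with a Hamilton cycle $w_0,w_1,\ldots$, and $s$--$t$ denotes the segment from~$w_s$ to~$w_t$, with indices increasing if $s<t$ and decreasing if $s>t$.
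The segments in each row form a Hamilton path whose ends become $(x,y)$ after permuting positions and renaming symbols as above.
For an entry~$y$ in parentheses, reverse the path.
\end{proof}

\subsection{The induction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on~$n$.
The hypothesis of the theorem passes from~$\ba$ to every $\bb\prec\ba$, and it supplies the laceability needed to apply Lemma~\ref{lem:exc}~(ii) to a block.
By induction, every non-exceptional block with $\Delta>0$ is Hamilton-connected.
If all positions of~$F$ are fixed in such a block, then it is good.
Indeed, its strings have at least five entries and three distinct symbols, so prescribing the head leaves at least four entries that are not all equal.

Let $x$ and~$y$ be distinct vertices.
They differ at some position $i\geq 2$, and by exchanging them we may assume that $y_i\neq 1$.
By Lemma~\ref{lem:glue}, it suffices to find a chain from~$x$ to~$y$ in which all blocks are passable and two are good.

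\medskip
\textbf{Case~1:} $\Delta(\ba)\geq 2$.
Let $F=\{i\}$ and take a standard chain $B_{c_1},\ldots,B_{c_k}$.
If $\ba=(\alpha,\alpha,1,1)$, choose~$c_2$ so that exactly one of $c_1,c_2$ lies in~$\{1,2\}$; then the same holds for $c_3,c_4$.
By Lemma~\ref{lem:blocks}, at least two blocks are good, and any block that is not good is a copy of $G(1^k)$ with $k\geq 5$ or of~$G(\alpha,\alpha,1)$ with $\alpha\geq 3$.
The former is passable by Lemma~\ref{lem:exc}~(i).
The latter is $B_3$ or~$B_4$, and it is next to~$B_1$ or~$B_2$ in the chain.
So one of its two required heads is~1 or~2, and it is passable by Lemma~\ref{lem:exc}~(ii).

\medskip
\textbf{Case~2:} $\Delta(\ba)=1$.
If $a_1\leq 2$, then $\ba\in\{(2,2,1),(2,1,1,1)\}$ and Lemma~\ref{lem:base} applies.
So let $a_1\geq 3$.
We have $a_2+\cdots+a_k=a_1+1$, and $a_2<a_1$ because $\ba\neq(a_1,a_1,1)$.
It follows that each block~$B_c$ with $c\neq 1$ has $\Delta=0$ and at least three symbols, so it satisfies the assumptions of Lemma~\ref{lem:rot}.
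It also follows that $a_2,a_3\geq 2$ if $k=3$.

Choose a position $j\notin\{1,i\}$ with $x_j=1$, which exists as $a_1\geq 3$.
Let $F=\{i,j\}$, and write the type of a vertex~$z$ as $(z_1,z_i,z_j)$.
Split~$B_1$ into the blocks
\[
C_d:=\{z\mid z_i=1,\ z_j=d\},\qquad d\in[k].
\]
The partition $(a_1-1,a_2,\ldots,a_k)$ belonging to~$B_1$ is non-exceptional and has $\Delta=2$.
Hence Lemma~\ref{lem:blocks} describes the blocks~$C_d$, and in particular two of them are good.

Order the symbols $2,\ldots,k$ as $c_1,\ldots,c_{k-1}$, with $c_{k-1}=y_i$, and with $c_1=x_i$ if $x_i\neq 1$.
Put $c_k:=c_1$.
If $x_i=1$, arrange the blocks in the order
\begin{equation}
\label{eq:chain}
C_1,\quad C_{c_2},\,B_{c_1},\quad C_{c_3},\,B_{c_2},\quad\ldots,\quad C_{c_k},\,B_{c_{k-1}}.
\end{equation}
If $x_i\neq 1$, reverse the first three terms of~\eqref{eq:chain}.
Either way, $x$ lies in the first block and $y$ in the last.
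Any two consecutive blocks are $B_c$ and~$C_d$, or $C_1$ and~$C_d$, where $c,d\neq 1$.
We link them by an edge between the types
\[
(1,c,d)\ \text{ and }\ (c,1,d),\qquad\text{or}\qquad (d,1,1)\ \text{ and }\ (1,1,d),
\]
respectively.
These types exist: $B_{c_t}$ is only next to $C_{c_{t+1}}$ or~$C_{c_{t+2}}$, so $c=d$ occurs only for $k=3$, and then $a_c\geq 2$.

It remains to check that all blocks of this chain are passable.
For~$B_c$, one of the two required types is $(1,c,d)$ with $d\neq 1$, so we apply Lemma~\ref{lem:rot} to a vertex of the other type.
A block~$C_d$ with $d\neq 1$ has two neighbors in the chain, and it requires head~$c$ towards~$B_c$ and head~1 towards~$C_1$.
Its two required heads are therefore distinct, so it is good or Lemma~\ref{lem:exc} applies.
Finally, by Lemma~\ref{lem:blocks} the block~$C_1$ is good or a copy of $G(1^k)$ with $k\geq 5$, which is passable by Lemma~\ref{lem:exc}~(i).
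\end{proof}

\subsection{Proofs of auxiliary lemmas}
\label{sec:aux}

\begin{proof}[Proof of Lemma~\ref{lem:rot}]
If $y_1\neq 1$, this is immediate from 1-laceability, so let $y_1=1$.
Choose a vertex~$w$ with $w_1\neq 1$ and $w_j=d$.
As there are at least three symbols, $w$ has a neighbor~$w'$ with $w'_1\neq 1$.
Take a Hamilton path from~$y$ to~$w'$, and let $z$ be the successor of~$w$ on it.
By Lemma~\ref{lem:alt} we have $z_1=1$.
So $z$ arises from~$w$ by swapping the head with a symbol~1, and hence $z_j=w_j=d$.
Replacing the edge~$wz$ by~$ww'$ gives a Hamilton path from~$y$ to~$z$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exc}]
In both parts we apply the first claim of Lemma~\ref{lem:glue} to a standard chain with $c_0=c$ and $c_{k+1}=d$.

(i) We use induction on~$k$, the graph $G(1,1)$ being an edge.
For $k\geq 3$, order the symbols so that $c\notin\{c_1,c_2\}$ and $d\notin\{c_{k-1},c_k\}$: take $c_1=d$ and $c_k=c$ if $c\neq d$, and take $c_3=c$ if $c=d$ and $k\geq 5$.
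Then every block is a copy of~$G(1^{k-1})$ whose two required heads are distinct, so it is passable.

(ii) By reversing the path and exchanging the symbols~1 and~2, we may assume that $c=1$.
Use the chain $B_3,B_2,B_1$, as in the treatment of this graph in~\cite{GMM23}.
The block $B_3\simeq G(\alpha,\alpha)$ requires the heads~1 and~2, and $B_2\simeq G(\alpha,\alpha-1,1)$ requires the heads~3 and~1, so both are passable by 1-laceability.
The block $B_1\simeq G(\alpha,\alpha-1,1)$ requires the heads~2 and~$d$.
Its most frequent symbol is~2, so it is passable by Lemma~\ref{lem:rot}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
We have $a_1\geq 2$, $k\geq 3$ and $n\geq 2a_1+2\geq 6$, and deleting an entry lowers~$\Delta$ by at most~1.
Adding an entry to an exceptional partition gives $1^k$, $(2,1^{k-1})$, $(\alpha+1,\alpha,1)$, $(\alpha,\alpha,2)$ or $(\alpha,\alpha,1,1)$.
The first of these is exceptional and the third has $\Delta=0$.
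In the other three, the exceptional blocks are the stated ones.
\end{proof}

\section{Open questions}
\label{sec:open}

\begin{itemize}[leftmargin=8mm]
\item
The graphs $G(1^k)$, $k\geq 3$, are bipartite and hence not Hamilton-connected.
Can the other exceptional family $(\alpha,\alpha,1)$ be removed from Theorem~\ref{thm:main}, as conjectured in~\cite{GMM23}?
\item
Our proof uses 1-laceability only to find Hamilton paths between prescribed types.
Does Theorem~\ref{thm:main} remain true if the graphs~$G(\bb)$ with $\Delta(\bb)=0$ are merely assumed to have a Hamilton cycle?
\end{itemize}

\end{document}
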